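# Second-order optimal designs under long-range dependent errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact $N$-point designs for linear regression with long-range dependent errors in the asymptotic framework of Bickel and Herzberg. The covariance matrix of the least-squares estimate is expanded up to an error $o(1/N)$, for every design density and every continuous correlation function of bounded variation that vanishes at infinity. This corrects and sharpens the main theorem of Dette, Leonenko, Pepelyshev and Zhigljavsky [*Bernoulli* **15** (2009) 1036–1056]. For completely monotone, regularly varying correlations we determine, to the same precision, the smallest variance attainable by any exact design and any linear unbiased estimate. We also identify the limit of the optimal designs. For polynomial regression the corresponding problem is solved for ordinary least squares.

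## 1. Introduction

Let $N$ observations be taken at points $t_1\le\dots\le t_N$ of the interval $[-1,1]$ in the regression model
$$
y(t)=\theta_1f_1(t)+\cdots+\theta_pf_p(t)+\varepsilon(t), \tag{1.1}
$$
where $f=(f_1,\dots,f_p)^T$ is known and the errors are correlated. The points are to be chosen so that an estimate of $\theta$ has a small covariance matrix. This problem can seldom be solved for fixed $N$, and it is usually studied as $N\to\infty$.

Sacks and Ylvisaker (1966) kept the covariance kernel fixed and compared designs by their loss relative to observation of the whole path. Bickel and Herzberg (1979) used a correlation function $\rho(Nt)$, so that the observation period grows with $N$. For integrable $\rho$ they expressed the limiting covariance of the least-squares estimate by a single integral involving the design density; see also Bickel, Herzberg and Schilling (1981).

Dette, Leonenko, Pepelyshev and Zhigljavsky (2009), cited below as DLPZ, considered the long-range case, where $\rho(t)$ decays like $t^{-\alpha}$ with $0<\alpha\le1$. Their Theorem 1 again gives a single integral as the limit. For $\alpha<1$ this formula is incorrect (see Section 4.3). The limit is a double integral with kernel $|s-t|^{-\alpha}$, as found by Yajima (1988) for equidistant observations.

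Zhigljavsky, Dette and Pepelyshev (2010) and Dette, Pepelyshev and Zhigljavsky (2013) minimized such double integrals over approximate designs and obtained optimality properties of a Beta distribution. Beta weights also appear in the work of Adenstedt (1974) and Dahlhaus (1995) on efficient estimation from equidistant data; Ginovyan (2026) surveys the location model. For best linear unbiased estimation with a fixed kernel, see Dette, Pepelyshev and Zhigljavsky (2016, 2019).

These results on long-range dependence concern the leading term. For the best linear unbiased estimate that term does not separate designs, since it is the same for all regular design densities. Our aim is to find the next term, which has order $1/N$, and to minimize it over all exact designs. To the best of our knowledge, neither has been done before.

Section 2 fixes the notation. Section 3 contains the two main theorems. Theorem 1 is a two-term expansion for least squares, valid under both short- and long-range dependence. Theorem 2 is a sharp second-order lower bound, which allows arbitrary point configurations and arbitrary signed weights. In Section 4 we derive the optimal designs and compare them with those of DLPZ.

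Three ideas in the proofs come from elsewhere. Splitting off the continuous minimizer to expose a second-order term is used for Riesz energies of equal charges by Petrache and Serfaty (2017). Reducing a completely monotone kernel to a one-parameter family is familiar from Cohn and Kumar (2007). Lemma 3 adapts the translation method for regularity of minimizers, in the form given by Savaré (1998).

## 2. Designs and estimates for dependent observations

As in DLPZ, the errors are centred and consist of a stationary process plus white noise. Their covariance matrix is
$$
\Sigma=\bigl(\gamma\rho(N(t_i-t_j))+(1-\gamma)\delta_{ij}\bigr)_{i,j=1}^N,\qquad 0<\gamma\le1,
$$
where $\rho$ is a correlation function. The choice of unit variance and of the interval $[-1,1]$ is only a normalization.

An *exact design* is a collection of $N$ points, not necessarily distinct, for which $X=(f_k(t_i))_{i,k}$ has rank $p$. We identify it with $\xi_N=N^{-1}\sum_i\delta_{t_i}$. The least-squares estimate $\tilde\theta$ has covariance matrix
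$$
\mathbf D(\tilde\theta)=(X^TX)^{-1}X^T\Sigma X(X^TX)^{-1}. \tag{2.1}
$$
The best linear unbiased estimate (BLUE) is denoted by $\hat\theta$.

Let $\phi$ be a probability density on $[-1,1]$ with distribution function $F$ and quantile function $a$. The designs *generated by* $\phi$ are given by $t_i=a((i-1)/(N-1))$. They satisfy
$$
\sup_t|\xi_N([-1,t])-F(t)|\le 1/N. \tag{2.2}
$$

For finite signed measures on $[-1,1]$ put
$$
E_N(\mu,\nu)=\iint\rho(N(s-t))\,\mu(ds)\,\nu(dt),\qquad E_N(\mu)=E_N(\mu,\mu).
$$
An integrable function $u$ on $[-1,1]$ is extended by zero and identified with the measure $u(t)\,dt$. Given weights $w_1,\dots,w_N$, let $\nu_w=\sum_iw_i\delta_{t_i}$. The estimate $\sum_i w_iy_i$ is unbiased for $c^T\theta$ if and only if $\int f\,d\nu_w=c$, and its variance is
$$
\gamma E_N(\nu_w)+(1-\gamma)\sum_iw_i^2. \tag{2.3}
$$

Theorem 1 requires only the following two conditions.

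**(C1)** The functions $f_1,\dots,f_p$ are linearly independent, continuous and of bounded variation.

**(C2)** The function $\rho$ is continuous, has bounded variation on $[0,\infty)$ and tends to $0$ at infinity.

We say that $\rho$ has *long range of order* $\alpha\in(0,1]$ if $\rho(t)=L(t)t^{-\alpha}$, with $L$ slowly varying and eventually positive, and $\int_0^\infty\rho=\infty$. For $u,v\in L^2=L^2[-1,1]$ we then define
$$
\begin{aligned}
d_N&=\rho(N), & \mathcal I(u,v)&=\iint|s-t|^{-\alpha}u(s)v(t)\,ds\,dt, &&\text{if }\alpha<1,\\
d_N&=\frac2N\int_0^N\rho(t)\,dt,\quad & \mathcal I(u,v)&=\int u(t)v(t)\,dt, &&\text{if }\alpha=1,
\end{aligned}
$$
and write $\mathcal I(u)=\mathcal I(u,u)$. In both cases $d_N\to0$ and $Nd_N\to\infty$. The uniform convergence theorem, Karamata's theorem and Potter's bounds for regularly varying functions are used as in Bingham, Goldie and Teugels (1987, Sections 1.2 and 1.5).

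The optimality results require stronger conditions.

**(C3)** The functions $f_1,\dots,f_p$ are linearly independent and belong to $C^2[-1,1]$.

**(C4)** The function $\rho$ has long range of order $\alpha$ and is completely monotone, that is, $\rho(t)=\int \mathrm e^{-\lambda|t|}\,m(d\lambda)$ for a probability measure $m$ on $(0,\infty)$.

The Cauchy and Mittag-Leffler families studied in DLPZ satisfy (C2). Condition (C4) holds for the Cauchy functions $(1+|t|^\beta)^{-\alpha/\beta}$ with $\beta\le1$. It also holds for the Mittag-Leffler functions $E_{\nu,\beta}(-|t|^\alpha)$ with $0<\nu\le1$ and $\beta>\nu$ (see Schneider (1996)). It fails for $(1+t^2)^{-\alpha/2}$, and we make no second-order optimality claim for such correlations.

The letter $C$ denotes constants that do not depend on $N$.

## 3. Main results

The Bickel–Herzberg criterion involves the series $\sum_{k\ge1}\rho(ks)$, which diverges under long-range dependence. We compensate it by the corresponding integral and define
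$$
Q(s)=\lim_{n\to\infty}\Bigl\{\sum_{k=1}^n\rho(ks)-\frac1s\int_0^{ns}\rho(t)\,dt\Bigr\},\qquad s>0. \tag{3.1}
$$

**Lemma 1.** *Under (C2) the limit (3.1) exists and $Q$ is bounded. Let $\xi_N$ be generated by a density $\phi$, put $\xi(dt)=\phi(t)\,dt$, and let $u,v$ be continuous functions of bounded variation. Then the two sequences*
$$
N\{E_N(u\xi_N,v\xi_N)-E_N(u\xi,v\xi)\}\quad\text{and}\quad NE_N\bigl(u(\xi_N-\xi),v(\xi_N-\xi)\bigr)
$$
*converge to $\int uv\,\{1+2Q(1/\phi)\}\,\phi\,dt$.*

**Proof.** Let $\chi=-d\rho$. This is a finite signed measure on $[0,\infty)$ without atoms and of total mass 1, and
$$
\rho(x)=\int 1_{\{|x|\le r\}}\,\chi(dr). \tag{3.2}
$$
The expression in braces in (3.1) equals $\int\{\min(n,\lfloor r/s\rfloor)-\min(n,r/s)\}\chi(dr)$. Hence
$$
Q(s)=\int(\lfloor r/s\rfloor-r/s)\,\chi(dr), \tag{3.3}
$$
which proves the first assertion.

By bilinearity and symmetry of $E_N$, it remains to show that
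$$
NE_N(u\xi,v(\xi_N-\xi))\to0,\qquad NE_N(u\xi_N,v(\xi_N-\xi))\to\int uv\{1+2Q(1/\phi)\}\phi\,dt. \tag{3.4}
$$
Define
$$
G_N(x)=N\int_{s\le x}v\,d(\xi_N-\xi),\qquad Z_N(t,r)=N\int_{|s-t|\le r/N}v\,d(\xi_N-\xi).
$$
By (2.2) and integration by parts, both functions are bounded uniformly in all arguments and in $N$.

By (3.2), the first expression in (3.4) is the $\chi$-integral of
$$
\int u(t)Z_N(t,r)\phi(t)\,dt=\int_{\mathbb R} G_N(x)\{(u\phi)(x-r/N)-(u\phi)(x+r/N)\}\,dx.
$$
This is bounded, and it tends to zero for each $r$ because translation is continuous in $L^1$. The first limit follows.

The second expression in (3.4) equals
$$
\int\int_0^1u(t_i)Z_N(t_i,r)\,dx\,\chi(dr),\qquad i=\lceil Nx\rceil .
$$
For almost every $x$, the function $F$ has a finite positive derivative $\phi(t)$ at $t=a(x)$, and then $a'(x)=1/\phi(t)$. For such $x$ we have $t_i=t+O(1/N)$ and $N(t_{i+k}-t_i)\to k/\phi(t)$ for every fixed integer $k$.

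Suppose that $r\phi(t)$ is not an integer. Then the interval $[t_i-r/N,t_i+r/N]$ eventually contains exactly $1+2\lfloor r\phi(t)\rfloor$ design points, and $N$ times its $\xi$-measure tends to $2r\phi(t)$. Therefore
$$
Z_N(t_i,r)\to v(t)\{1+2\lfloor r\phi(t)\rfloor-2r\phi(t)\}.
$$
The excluded values of $r$ form a countable set, which is $|\chi|$-null. Dominated convergence and (3.3) give the second limit. $\square$

**Theorem 1.** *Assume (C1) and (C2). Let the designs be generated by any density $\phi$ for which $W=\int ff^T\phi\,dt$ is nonsingular. Then*
$$
\mathbf D(\tilde\theta)=W^{-1}\Bigl(\gamma B_N+\frac1NR\Bigr)W^{-1}+o\Bigl(\frac1N\Bigr), \tag{3.5}
$$
*where*
$$
B_N=\iint\rho(N(s-t))f(s)f^T(t)\phi(s)\phi(t)\,ds\,dt,\qquad R=\int ff^T\{1+2\gamma Q(1/\phi)\}\phi\,dt .
$$
*If, in addition, $\rho$ has long range of order $\alpha$ and $\phi\in L^2$, then*
$$
d_N^{-1}\mathbf D(\tilde\theta)\to\gamma\,W^{-1}\bigl(\mathcal I(f_k\phi,f_l\phi)\bigr)_{k,l=1}^p\,W^{-1}. \tag{3.6}
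$$

**Proof.** By (2.2), $X^TX/N=W+O(1/N)$. By Lemma 1,
$$
N^{-2}X^T\Sigma X=\gamma\bigl(E_N(f_k\xi_N,f_l\xi_N)\bigr)_{k,l}+(1-\gamma)N^{-2}X^TX=\gamma B_N+N^{-1}R+o(1/N).
$$
Since $B_N\to0$ by dominated convergence, substitution into (2.1) gives (3.5).

For (3.6), write $B_N=\int_{-2}^2\rho(Nx)K(x)\,dx$ with $K(x)=\int(f\phi)(t+x)(f\phi)^T(t)\,dt$. The function $K$ is continuous because $\phi\in L^2$. If $\alpha<1$, the uniform convergence theorem and Karamata's theorem give $\rho(Nx)/d_N\to|x|^{-\alpha}$ in $L^1[-2,2]$. If $\alpha=1$, the function $\int_0^x\rho$ is slowly varying and tends to infinity, so $\rho(Nx)/d_N$ is an approximate identity on $[-2,2]$. Since $Nd_N\to\infty$, the limit (3.6) follows. $\square$

The design density in (3.5) may vanish or be unbounded, and neither $a$ nor $\rho$ needs to be smooth. Both freedoms are needed: the optimal densities in Section 4.2 are unbounded, and many Cauchy and Mittag-Leffler functions have an unbounded derivative at the origin.

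We now turn to arbitrary exact designs and arbitrary linear estimates. **For the rest of this section we assume (C3) and (C4).** Write $\hat\mu(\omega)=\int \mathrm e^{i\omega t}\mu(dt)$ and
$$
S(\omega)=\int\frac{2\lambda}{\lambda^2+\omega^2}\,m(d\lambda),\qquad S_N(\omega)=\frac{S(\omega/N)}{Nd_N}.
$$
Then
$$
\|\mu\|_N^2:=\frac{E_N(\mu)}{d_N}=\frac1{2\pi}\int S_N(\omega)|\hat\mu(\omega)|^2\,d\omega .
$$
As functions of $|\omega|$, $S_N(\omega)$ is decreasing and $\omega^2S_N(\omega)$ is increasing.

**Lemma 2.** *For all sufficiently large $N$ the following hold.*

*(i) $S_N(\omega)\ge C^{-1}|\omega|^{\alpha/2-1}$ for $1\le|\omega|\le N$, and $S_N(\omega)\ge C^{-1}(1+\omega^2)^{-1}$ for all $\omega\neq0$.*

*(ii) $\|u\|_N\le C\|u\|_2$ for $u\in L^2$. Moreover, $\|u\|_N^2\to\mathcal I(u)$, and $\mathcal I(u)>0$ for $u\ne0$.*

*(iii) $|\int u\,d\mu|\le C\|u\|_{C^1}\|\mu\|_N$ for $u\in C^1[-1,1]$ and every finite signed measure $\mu$ on $[-1,1]$.*

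**Proof.** For $\omega>0$ we have $S(\omega)=2\int_0^\infty\rho(t)\cos\omega t\,dt$ as an improper integral. Since $\rho$ is decreasing, the range $t\ge x/\omega$ contributes at most $4\rho(x/\omega)/\omega$ in absolute value.

If $\alpha<1$, let $\omega\to0$ and then $x\to\infty$. This gives
$$
S(\omega)\sim\kappa_\alpha\,\rho(1/\omega)/\omega,\qquad \kappa_\alpha=2\int_0^\infty t^{-\alpha}\cos t\,dt>0 .
$$
If $\alpha=1$, take $x=1$. Karamata's theorem gives $S(\omega)=2\int_0^{1/\omega}\rho+O(\rho(1/\omega)/\omega)\sim2\int_0^{1/\omega}\rho$, and we put $\kappa_1=1$.

In both cases $S$ is regularly varying at zero and $S_N(\omega)\to\kappa_\alpha|\omega|^{\alpha-1}$. Potter's bounds yield the first inequality in (i), together with $S_N(\omega)\le C|\omega|^{\alpha/2-1}$ for $|\omega|\le1$. Monotonicity yields the second inequality in (i), together with $S_N(\omega)\le C$ for $|\omega|\ge1$.

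Part (ii) follows from these upper bounds, the inequality $|\hat u|\le\sqrt2\|u\|_2$, dominated convergence and the identity $\mathcal I(u)=(\kappa_\alpha/2\pi)\int|\omega|^{\alpha-1}|\hat u|^2d\omega$. For (iii), extend $u$ to a compactly supported function with $\int(u^2+u'^2)\le C\|u\|_{C^1}^2$, and apply Parseval's identity, the Cauchy–Schwarz inequality and (i). $\square$

Fix a vector $\ell$ of $p$ continuous functions with $\int f\ell^Tdt=I_p$. Complete the space of signed measures on $[-1,1]$ in the norm $\|\cdot\|_N$. By Lemma 2(iii), the map $\nu\mapsto\int f\,d\nu$ extends continuously to the completion.

For given $c$, call $\nu$ *unbiased* if $\int f\,d\nu=c$, and let $\nu_N^*$ be the unbiased element of smallest norm. It depends linearly on $c$, so $E_N(\nu_N^*)=c^TV_Nc$ for a symmetric matrix $V_N$. For every unbiased $\nu$,
$$
E_N(\nu)=c^TV_Nc+E_N(\nu-\nu_N^*). \tag{3.7}
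$$
Thus $\gamma V_N$ is the covariance matrix of the BLUE when the whole path is observed without white noise. It does not depend on the design. By (2.3) and (3.7), it is a lower bound for the covariance matrix of every linear unbiased estimate.

The next lemma shows that $\nu_N^*$ can be replaced, at a cost $o(1/N)$, by functions that converge strongly in $L^2$.

**Lemma 3.** *There is a unique vector $h=(h_1,\dots,h_p)^T$ of functions in $L^2$ such that*
$$
\int_{-1}^1|t-s|^{-\alpha}h(s)\,ds=f(t)\ \text{ a.e.}\quad(\alpha<1),\qquad h=f\quad(\alpha=1).
$$
*The matrix $M=\int hf^Tdt$ is positive definite, and $V_N/d_N\to M^{-1}$. For each $c$, the function $g_c=c^TM^{-1}h$ is the unique minimizer of $\mathcal I$ among unbiased functions in $L^2$. Moreover, there are unbiased $g_N\in L^2$ with*
$$
g_N\to g_c\ \text{ in }L^2,\qquad E_N(g_N-\nu_N^*)=O(d_N/N)=o(1/N). \tag{3.8}
$$

**Proof.** We have $\|\nu_N^*\|_N\le\|c^T\ell\|_N\le C$. Choose an unbiased measure $\nu$, depending on $N$, with $\|\nu-\nu_N^*\|_N^2\le1/N$. For $1/N\le\delta\le1/2$ and $|z|\le\delta$, let $\nu_{\delta,z}$ be the image of $\nu$ under $t\mapsto(1-\delta)t+z$. It is again a measure on $[-1,1]$, and $\hat\nu_{\delta,z}(\omega)=\mathrm e^{i\omega z}\hat\nu((1-\delta)\omega)$. Since $S_N$ is decreasing,
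$$
\|\nu_{\delta,z}\|_N^2\le(1-\delta)^{-1}\|\nu\|_N^2 .
$$
By (C3) and Lemma 2(iii), the bias
$$
\beta_{\delta,z}=\int\{f((1-\delta)t+z)-f(t)\}\,\nu(dt)
$$
satisfies $|\beta_{\delta,z}|\le C\delta$. The measure $\nu_{\delta,z}-\beta_{\delta,z}^T\ell$ is therefore unbiased, with squared norm at most $\|\nu_N^*\|_N^2+C\delta$. By (3.7),
$$
\|\nu_{\delta,z}-\nu_N^*\|_N^2\le C\delta . \tag{3.9}
$$
Comparing $z=\delta$ with $z=-\delta$, we obtain
$$
\int S_N(\omega)\sin^2(\delta\omega)\,|\hat\nu((1-\delta)\omega)|^2\,d\omega\le C\delta. \tag{3.10}
$$

Let $1\le r\le N/2$ and $\delta=1/(2r)$. If $r\le(1-\delta)|\omega|\le2r$, then $1/2\le\delta|\omega|\le2$ and
$$
S_N(\omega)\ge S_N(4r)\ge S_N(r)/16\ge C^{-1}r^{\alpha/2-1}.
$$
Hence (3.10) gives
$$
\int_{r\le|\omega|\le2r}|\hat\nu(\omega)|^2\,d\omega\le Cr^{-\alpha/2}. \tag{3.11}
$$

Now let $u_N$ be the average of $\nu_{1/N,z}$ over $|z|\le1/N$. It is a bounded function on $[-1,1]$, and
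$$
\hat u_N(\omega)=\frac{\sin(\omega/N)}{\omega/N}\,\hat\nu((1-1/N)\omega).
$$
For $|\omega|\ge N$ we have $N^2/\omega^2\le S_N(\omega)/S_N(N)$. So (3.10), with $\delta=1/N$, gives
$$
\int_{|\omega|\ge N}|\hat u_N|^2\,d\omega\le \frac{C}{NS_N(N)}\le CN^{-\alpha/2}.
$$
Adding (3.11) over dyadic ranges, we find
$$
\int_{|\omega|\ge r}|\hat u_N|^2\,d\omega\le Cr^{-\alpha/2},\qquad 4\le r\le N.
$$
Also $\int_{|\omega|\le4}|\hat u_N|^2\le C$ by Lemma 2(i). Thus $(u_N)$ is bounded in $L^2$. Along a weakly convergent subsequence the Fourier transforms converge locally uniformly, and the tail bound makes the convergence strong. Hence $(u_N)$ is relatively compact in $L^2$.

The bias $\beta_N$ of $u_N$ is $O(1/N)$. Put $g_N=u_N-\beta_N^T\ell$. These functions are unbiased and relatively compact in $L^2$. By (3.9) and convexity, $\|g_N-\nu_N^*\|_N^2\le C/N$.

Let $g$ be a limit point of $(g_N)$. For every unbiased $u\in L^2$ we have $\|g_N\|_N^2\le\|u\|_N^2+C/N$, and Lemma 2(ii) gives $\mathcal I(g)\le\mathcal I(u)$. By strict convexity the minimizer is unique; call it $g_c$. It follows that $g_N\to g_c$ and $c^TV_Nc/d_N\to\mathcal I(g_c)$.

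Finally, let $\mathbf g$ be the vector of minimizers for the $p$ unit vectors $c$. Minimality means that $\mathcal I(\mathbf g,u)=0$ whenever $\int fu\,dt=0$. Hence $\mathcal I(\mathbf g,u)=G\int fu\,dt$ for a matrix $G$ and all $u\in L^2$. Taking for $u$ the components of $\mathbf g$ shows that $G$ is their Gram matrix with respect to $\mathcal I$, so $G$ is positive definite. Then $h=G^{-1}\mathbf g$ solves the stated equation, $M=G^{-1}$, $g_c=c^TM^{-1}h$ and $\mathcal I(g_c)=c^TM^{-1}c$. The solution $h$ is unique because $\mathcal I$ is strictly positive. $\square$

The cost of observing at finitely many points is described by the function
$$
H(x)=\frac{1+2\gamma Q(1/x)}{x},\quad x>0,\qquad H(0)=\infty,
$$
and we use the convention $0\cdot\infty=0$. Evaluating (3.3) for $\mathrm e^{-\lambda|t|}$ and integrating with respect to $m$ gives
$$
H(x)=\frac{1-\gamma}x+\gamma\int H_\lambda(x)\,m(d\lambda),\qquad H_\lambda(x)=\frac1{x\tanh(\lambda/(2x))}-\frac2\lambda . \tag{3.12}
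$$
The function $x\tanh(\lambda/(2x))$ is positive, concave and strictly increasing. Moreover, $xH_\lambda(x)$ lies in $(0,1)$ and tends to $1$ as $x\to0$. Consequently $H$ is strictly convex, decreasing and continuously differentiable, with $0<H(x)\le1/x$ and $H(0+)=\infty$.

For weights $w$ and $u\in L^2$, put
$$
\Delta_N(w,u)=N\Bigl\{\gamma E_N(\nu_w-u)+(1-\gamma)\sum_iw_i^2\Bigr\}.
$$
Its square root is a seminorm in the pair $(w,u)$.

**Lemma 4.** *Let arbitrary exact designs $\xi_N$ converge weakly to $\xi$, and let $\psi$ be the density of the absolutely continuous part of $\xi$. Suppose that $g_N\to g$ in $L^2$ and that $\Delta_N(w,g_N)$ is bounded, where $w$ depends on $N$. Then $\int u\,d\nu_w\to\int ug\,dt$ for all $u\in C^1[-1,1]$, and*
$$
\liminf_{N\to\infty}\Delta_N(w,g_N)\ge\int g^2H(\psi)\,dt .
$$
*The same holds along subsequences.*

**Proof.** Put $\mu_N=\nu_w-g_N$. Then $\|\mu_N\|_N^2=O(1/(Nd_N))\to0$, and the first assertion follows from Lemma 2(iii).

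Fix $\lambda>0$, and let $k_N(t)=\lambda N\mathrm e^{-\lambda Nt}1_{\{t\ge0\}}$. With norms taken in $L^2(\mathbb R)$,
$$
N\iint \mathrm e^{-\lambda N|s-t|}\mu_N(ds)\mu_N(dt)=\frac2\lambda\|k_N*\mu_N\|_2^2 . \tag{3.13}
$$
We claim that
$$
\liminf_{N\to\infty}\frac2\lambda\|k_N*\mu_N\|_2^2\ge\int g^2H_\lambda(\psi)\,dt. \tag{3.14}
$$
We may pass to a subsequence on which the left-hand sequence has a finite limit. Since $k_N$ is a probability density, Lemma 2(iii) shows that $k_N*\mu_N\to0$ in the sense of distributions, and hence weakly in $L^2(\mathbb R)$. Also $k_N*g_N\to g$ strongly. Therefore $Y_N=k_N*\nu_w$ converges weakly to $g$, and
$$
\|k_N*\mu_N\|_2^2=\|Y_N\|_2^2-\|g\|_2^2+o(1). \tag{3.15}
$$

Let $J\subset[-1,1]$ be a closed interval containing $n$ design points. They divide $J$ into $n+1$ intervals, some possibly of length zero. On each of them $Y_N$ is a multiple of $\mathrm e^{-\lambda Nt}$. On one of length $l$ we thus have
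$$
\Bigl(\int Y_N\Bigr)^2=\frac2{\lambda N}\tanh\Bigl(\frac{\lambda Nl}2\Bigr)\int Y_N^2 .
$$
Put $x_N=(n+1)/(N|J|)$. The Cauchy–Schwarz inequality and the concavity of $\tanh$ give
$$
\frac2\lambda\int_JY_N^2\ge\frac1{|J|}\Bigl(\int_JY_N\Bigr)^2\Bigl\{H_\lambda(x_N)+\frac2\lambda\Bigr\}.
$$
Here $\int_JY_N\to\int_Jg$ and $\limsup x_N\le\xi(J)/|J|$. Summing over a dyadic partition of $[-1,1]$, we obtain
$$
\liminf_{N\to\infty}\frac2\lambda\|Y_N\|_2^2\ge\sum_J|J|\Bigl(\frac1{|J|}\int_Jg\Bigr)^2\Bigl\{H_\lambda\Bigl(\frac{\xi(J)}{|J|}\Bigr)+\frac2\lambda\Bigr\}.
$$
As the partition is refined, the two averages converge almost everywhere to $g$ and $\psi$. Fatou's lemma and (3.15) now prove (3.14). A second application of Fatou's lemma, with respect to $m$, gives
$$
\liminf_{N\to\infty} NE_N(\mu_N)\ge\int g^2\int H_\lambda(\psi)\,m(d\lambda)\,dt. \tag{3.16}
$$

It remains to treat the white noise. For $u\in C^1[-1,1]$,
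$$
N\sum_iw_i^2\ge2\int u\,d\nu_w-\int u^2\,d\xi_N\to2\int ug\,dt-\int u^2\,d\xi .
$$
By density, the resulting bound on the lower limit holds for all $u\in L^2(\xi+dt)$. Take $u=0$ on a Lebesgue null set carrying the singular part of $\xi$, and $u=g/(\psi+\epsilon)$ elsewhere. Letting $\epsilon\to0$ gives $\liminf N\sum_i w_i^2\ge\int g^2/\psi\,dt$. Together with (3.12) and (3.16), this proves the lemma. $\square$

**Lemma 5.** *Let the designs be generated by $\phi\in L^2$ with $\inf\phi>0$. Let $g_N\to g$ in $L^2$, where $\int fg_N\,dt=c$. Then*
$$
\limsup_{N\to\infty}\ \inf\Bigl\{\Delta_N(w,g_N):\int f\,d\nu_w=c\Bigr\}\le\int g^2H(\phi)\,dt .
$$

**Proof.** The cells $J_i=[t_i,t_{i+1})$, $i<N$, and $J_N=\{1\}$ partition $[-1,1]$. Their maximal length $l$ is $O(1/N)$. For $u\in L^2$, define weights by $(Pu)_i=\int_{J_i}u\,dt$. We first show that
$$
\Delta_N(Pu,u)\le C\|u\|_2^2 . \tag{3.17}
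$$
Clearly $\sum_i(Pu)_i^2\le l\|u\|_2^2$. The measure $\mu=\nu_{Pu}-u$ satisfies $\mu(J_i)=0$ and $|\mu|(J_i)\le2\int_{J_i}|u|$. Only the cells containing the endpoints of an interval can contribute to its $\mu$-measure. Put $U(x)=\int_{x-2l}^{x+2l}|u|$. For $t$ and $t'$ in the same cell it follows that
$$
|\mu([t-r/N,t+r/N])|\le2U(t'-r/N)+2U(t'+r/N).
$$
Hence, for every $r$,
$$
\int|\mu([t-r/N,t+r/N])|\,|\mu|(dt)\le8\|u\|_2\|U\|_2\le32\,l\|u\|_2^2 .
$$
Integration with respect to $\chi$, using (3.2), proves (3.17).

Take $v\in C^1[-1,1]$ and set $w_i=v(t_i)/N+(P(g_N-v\phi))_i$. By Lemma 1, the value of $\Delta_N$ at the pair $((v(t_i)/N)_i,\,v\phi)$ converges to $\int(v\phi)^2H(\phi)\,dt$. The triangle inequality and (3.17) give
$$
\limsup_{N\to\infty}\Delta_N(w,g_N)^{1/2}\le\Bigl(\int(v\phi)^2H(\phi)\,dt\Bigr)^{1/2}+C\|g-v\phi\|_2, \tag{3.18}
$$
where $C$ does not depend on $v$.

By (2.2) and the Lipschitz continuity of $f$, the bias of $w$ is $O(1/N)$. Since $\int f\,d\nu_{P\ell_k}$ tends to the $k$th unit vector, the bias can be removed by adding weights $P(\beta_N^T\ell)$ with $\beta_N=O(1/N)$. This changes $\Delta_N^{1/2}$ by $O(N^{-1/2})$. Finally, $H(\phi)$ is bounded and the functions $v\phi$ are dense in $L^2$, so we may let $v\phi\to g$ in (3.18). $\square$

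**Theorem 2.** *Assume (C3) and (C4).*

*(a) Let arbitrary exact designs converge weakly, possibly along a subsequence, to a measure whose absolutely continuous part has density $\psi$. Then any linear unbiased estimates $T_N$ of $c^T\theta$ satisfy*
$$
\liminf_{N\to\infty}N\{\operatorname{Var}T_N-\gamma\,c^TV_Nc\}\ge\int(c^TM^{-1}h)^2H(\psi)\,dt .
$$

*(b) If the designs are generated by $\phi\in L^2$ with $\inf\phi>0$, then*
$$
\mathbf D(\hat\theta)=\gamma V_N+\frac1NM^{-1}\Bigl(\int hh^TH(\phi)\,dt\Bigr)M^{-1}+o\Bigl(\frac1N\Bigr).
$$

**Proof.** Let $T_N$ have weights $w$, and let $g_N$ be as in Lemma 3. By (2.3) and (3.7),
$$
N\{\operatorname{Var}T_N-\gamma c^TV_Nc\}=N\Bigl\{\gamma E_N(\nu_w-\nu_N^*)+(1-\gamma)\sum_iw_i^2\Bigr\}.
$$
By (3.8), the square root of this quantity differs from $\Delta_N(w,g_N)^{1/2}$ by $o(1)$, uniformly in $w$.

If the lower limit in (a) is finite, we apply Lemma 4 along a subsequence that attains it. This proves (a). Part (a) and Lemma 5 give the expansion of $c^T\mathbf D(\hat\theta)c$ for every $c$, which is (b). $\square$

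For all designs in part (b) we have $\mathbf D(\hat\theta)/d_N\to\gamma M^{-1}$, so they differ only in the term of order $1/N$. Under a mild condition on the tail of $\rho$, the matrix $V_N$ is also explicit to this order.

**Corollary 1.** *Assume (C3) and (C4) with $\alpha<1$. Suppose that $\eta(t)=\rho(t)-b|t|^{-\alpha}$ is integrable on $\mathbb R$ for some $b>0$, and put $\eta_0=\int\eta\,dt$. Then*
$$
c^TV_Nc=E_N(g_c)+o(1/N)=bN^{-\alpha}c^TM^{-1}c+\frac{\eta_0}N\int g_c^2\,dt+o(1/N).
$$

**Proof.** Put $\eta_N(t)=N\eta(Nt)$. For $u\in L^2$,
$$
E_N(u)=bN^{-\alpha}\mathcal I(u)+N^{-1}\int u\,(\eta_N*u)\,dt .
$$
For $u=g_c$ and for $u=g_N$, the last integral tends to $\eta_0\int g_c^2\,dt$. This proves the second equality. Since $\mathcal I(g_N)\ge\mathcal I(g_c)$, it also shows, together with (3.7) and (3.8), that
$$
c^TV_Nc=E_N(g_N)+o(1/N)\ge E_N(g_c)+o(1/N).
$$
Conversely, $c^TV_Nc\le E_N(g_c)$ because $g_c$ is unbiased. $\square$

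The condition of Corollary 1 holds, for instance, for the Cauchy functions with $1-\alpha<\beta\le1$.

## 4. Optimal designs and examples

Let $A\ne0$ be a non-negative definite matrix. We consider the criterion $\operatorname{tr}(A\mathbf D)$ and put
$$
q(t)=h^T(t)M^{-1}AM^{-1}h(t).
$$
If $A=\sum_jc_jc_j^T$, then $q=\sum_jg_{c_j}^2$. In particular, $q$ is integrable and not almost everywhere zero.

### 4.1. Optimal designs for the best linear unbiased estimate

The function $-H'$ is continuous and decreases strictly from $\infty$ to $0$. For $\tau>0$ define
$$
\psi_\tau(t)=\begin{cases}(-H')^{-1}\bigl(\tau/q(t)\bigr),&q(t)>0,\\ 0,&q(t)=0.\end{cases} \tag{4.1}
$$
Convexity gives $-H'(x)\le2H(x/2)/x\le4/x^2$, so $\psi_\tau\le2\sqrt{q/\tau}$ and $\psi_\tau\in L^2$. The integral $\int\psi_\tau\,dt$ is continuous in $\tau$ and decreases strictly from $\infty$ to $0$. Exactly one of the functions (4.1) is therefore a probability density. We denote it by $\psi^*$.

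**Theorem 3.** *Assume (C3) and (C4). With the infimum taken over all exact $N$-point designs,*
$$
\inf\operatorname{tr}\bigl(A\mathbf D(\hat\theta)\bigr)=\gamma\operatorname{tr}(AV_N)+\frac1N\int qH(\psi^*)\,dt+o\Bigl(\frac1N\Bigr). \tag{4.2}
$$
*Every sequence of designs that attains the infimum up to $o(1/N)$ converges weakly to $\psi^*(t)\,dt$. If $\inf q>0$, the designs generated by $\psi^*$ form such a sequence.*

**Proof.** Let $\tau$ correspond to $\psi^*$. For each $t$, the value $\psi^*(t)$ is the unique minimizer of $q(t)H(x)+\tau x$ over $x\ge0$. Hence every $\psi\ge0$ with $\int\psi\le1$ satisfies
$$
\int qH(\psi)\ge\int\{qH(\psi)+\tau\psi\}-\tau\ge\int qH(\psi^*). \tag{4.3}
$$
The right-hand side is finite, as the choice $\psi\equiv1/2$ shows. Equality holds only if $\psi=\psi^*$ almost everywhere.

Any sequence of designs has weakly convergent subsequences. Theorem 2(a), applied to each $c_j$, and (4.3) give the lower bound in (4.2).

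For the upper bound, apply Theorem 2(b) to $\phi=(1-\epsilon)\psi^*+\epsilon/2$. By convexity,
$$
\int qH(\phi)\le(1-\epsilon)\int qH(\psi^*)+\epsilon H(1/2)\int q ,
$$
and we let $\epsilon\to0$. If $\inf q>0$, then $\inf\psi^*>0$ and we may take $\epsilon=0$.

Finally, consider a weak limit point of designs that attain (4.2). Its absolutely continuous part gives equality in (4.3), and so has density $\psi^*$. Since $\int\psi^*=1$, there is no singular part. $\square$

The D-criterion is covered by the choice $A=M$. Indeed, put
$$
x_N=\operatorname{tr}\{(\gamma V_N)^{-1}(\mathbf D(\hat\theta)-\gamma V_N)\}.
$$
Since $\mathbf D(\hat\theta)\ge\gamma V_N$, the difference $\ln\det\mathbf D(\hat\theta)-\ln\det(\gamma V_N)$ lies between $\ln(1+x_N)$ and $x_N$. By Lemma 3,
$$
x_N=(1+o(1))\,\frac{\operatorname{tr}\{M(\mathbf D(\hat\theta)-\gamma V_N)\}}{\gamma d_N}
$$
uniformly over designs. Hence exact D-optimal designs converge to the density $\psi^*$ with $q=h^TM^{-1}h$.

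### 4.2. Least squares in polynomial regression

Let $f(t)=(1,t,\dots,t^{p-1})^T$ and $0<\alpha<1$, and define the Beta density
$$
\phi_\alpha(t)=\frac{(1-t^2)^{(\alpha-1)/2}}{B(1/2,(1+\alpha)/2)} .
$$
Pólya and Szegő (1931) proved that the Gegenbauer polynomials $C_n^{\alpha/2}$ satisfy
$$
\int_{-1}^1\frac{C_n^{\alpha/2}(s)\,(1-s^2)^{(\alpha-1)/2}}{|t-s|^{\alpha}}\,ds=\frac{\pi\,\Gamma(n+\alpha)}{n!\,\Gamma(\alpha)\cos(\pi\alpha/2)}\,C_n^{\alpha/2}(t),\qquad|t|<1. \tag{4.4}
$$
Thus $h=\Lambda f\phi_\alpha$ for a nonsingular matrix $\Lambda$. With $W_\alpha=\int ff^T\phi_\alpha\,dt$ we have $M=\Lambda W_\alpha$, and therefore
$$
M^{-1}h=W_\alpha^{-1}f\phi_\alpha . \tag{4.5}
$$
The role of $\phi_\alpha$ for approximate designs is known from Dette, Pepelyshev and Zhigljavsky (2013). The next theorem shows that the designs it generates are optimal among all exact designs up to $o(1/N)$, and it gives the minimal value.

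**Theorem 4.** *Let $\rho$ satisfy the assumptions of Corollary 1, and let $A$ be positive definite. In the polynomial regression model, with the infimum taken over all exact $N$-point designs,*
$$
\inf\operatorname{tr}\bigl(A\mathbf D(\tilde\theta)\bigr)=\frac{\gamma b}{N^{\alpha}}\operatorname{tr}(AM^{-1})+\frac1N\int q\,\{H(\phi_\alpha)+\gamma\eta_0\}\,dt+o\Bigl(\frac1N\Bigr). \tag{4.6}
$$
*For every such $A$, the designs generated by $\phi_\alpha$ attain this value. Every sequence of designs that attains it converges weakly to $\phi_\alpha(t)\,dt$.*

**Proof.** For the designs generated by $\phi_\alpha$, Theorem 1 and (4.5) give
$$
c^T\mathbf D(\tilde\theta)c=\gamma E_N(g_c)+\frac1N\int g_c^2H(\phi_\alpha)\,dt+o(1/N).
$$
By Corollary 1, these designs have the value stated in (4.6). That value can also be written as
$$
\gamma\operatorname{tr}(AV_N)+\frac1N\int qH(\phi_\alpha)\,dt+o(1/N).
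$$

Now take any designs whose criterion value is at most $\gamma\operatorname{tr}(AV_N)+O(1/N)$. Pass to a subsequence with $\xi_N\to\xi$, so that $W_N=\int ff^Td\xi_N$ converges to $W(\xi)=\int ff^Td\xi$. Since $A$ is positive definite and $\mathbf D(\tilde\theta)\ge\gamma V_N$, we have $\mathbf D(\tilde\theta)-\gamma V_N=O(1/N)$. As in the proof of Theorem 2, Lemma 4 then applies to the weights of every component of $\tilde\theta$. Its first assertion and (4.5) give
$$
W_N^{-1}\int uf\,d\xi_N\to W_\alpha^{-1}\int uf\phi_\alpha\,dt,\qquad u\in C^1[-1,1].
$$
Multiplying by $W_N$, we obtain the identity of measures
$$
f(t)\,\xi(dt)=W(\xi)W_\alpha^{-1}f(t)\phi_\alpha(t)\,dt .
$$
Its first component shows that $\xi(dt)=v(t)\phi_\alpha(t)\,dt$ for a polynomial $v$. Its last component shows that $t^{p-1}v(t)$ has degree at most $p-1$. Hence $v$ is constant, and so $v=1$. Theorem 2(a) with $\psi=\phi_\alpha$ now gives the lower bound in (4.6). $\square$

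As an example, consider the location model with $\rho(t)=(1+|t|)^{-\alpha}$. Here $b=1$ and $\eta_0=-2/(1-\alpha)$. In terms of the Hurwitz zeta function,
$$
Q(s)=s^{-\alpha}\zeta(\alpha,1+1/s)+\frac1{(1-\alpha)s}.
$$
By (4.4) and (4.6), the smallest variance of the sample mean over all $N$-point designs is
$$
\frac{\gamma\pi N^{-\alpha}}{\cos(\pi\alpha/2)\,B(1/2,(1+\alpha)/2)}+\frac1N\Bigl\{1+2\gamma\int_{-1}^1\phi_\alpha^{1+\alpha}\,\zeta(\alpha,1+\phi_\alpha)\,dt\Bigr\}+o\Bigl(\frac1N\Bigr).
$$

In the location model the BLUE with its own optimal design is strictly better in the second term. Indeed, $q=\phi_\alpha^2$, so $\psi^*=\phi_\alpha$ would force $\phi_\alpha^2H'(\phi_\alpha)$ to be constant. But $z\coth z$ is strictly convex, so by (3.12) the function $s\mapsto H(1/s)$ is strictly convex and $x^2H'(x)$ is strictly monotone. Hence $\psi^*\ne\phi_\alpha$, and the inequality (4.3) is strict for $\psi=\phi_\alpha$.

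### 4.3. Comparison with earlier asymptotic designs

Suppose first that $\rho$ is integrable and $\phi\in L^2$. Then $NB_N\to\int_{\mathbb R}\rho\,dt\cdot\int ff^T\phi^2\,dt$. This cancels the compensating integral in (3.1), and (3.5) reduces to the formula of Bickel and Herzberg (1979).

For $\alpha=1$ and $\rho(t)\sim b/t$, the limit (3.6) agrees with Theorem 1 of DLPZ. For general slowly varying $L$, their normalization $L(N)\ln N$ has to be replaced by $\int_0^N\rho$. Since $h=f$ when $\alpha=1$, the uniform design with least squares attains the first-order bound $\gamma d_NM^{-1}$ in every model satisfying (C3) and (C4).

For $\alpha<1$ the two results differ. Take the location model, the uniform design and $\rho(t)=(1+|t|)^{-\alpha}$, which satisfy all the assumptions of DLPZ. By (3.6), or by direct summation,
$$
N^\alpha\operatorname{Var}\tilde\theta\to\frac\gamma4\int_{-1}^1\!\int_{-1}^1|s-t|^{-\alpha}\,ds\,dt=\frac{2^{1-\alpha}\gamma}{(1-\alpha)(2-\alpha)},
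$$
whereas their Theorem 1 gives $2^{1-\alpha}\gamma/(1-\alpha)$. The discrepancy arises in the proof of their Lemma 2, which discards all lags beyond $r_N=o(N^{(1-\alpha)/3})$. The leading term is in fact produced by lags of order $N$.

This affects the optimal designs. For $\alpha<1$, DLPZ obtain the uniform density in the location model, and a density vanishing near the origin for $f(t)=t$. By (4.4), $h$ is proportional to $f\phi_\alpha$ in both models. Lemma 3 and (3.6) therefore show that $\phi_\alpha$ is first-order optimal for least squares. Since the minimizer of $\mathcal I$ is unique, neither of the two earlier densities is.

A single-integral criterion of Bickel–Herzberg type does survive under long-range dependence, but as the second term of the expansion. Through $H$, the optimal density (4.1) for the BLUE involves $\gamma$ and the whole correlation function, and not only the exponent $\alpha$.
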